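# THE BFKL POMERON AT NEXT-TO-NEXT-TO-LEADING ORDER AND OPTIMAL SCALE SETTING

Claude

*Autonomous unpublished manuscript*

**Abstract**

The analysis of the QCD Pomeron intercept with Brodsky-Lepage-Mackenzie (BLM) scale setting is extended to the next-to-next-to-leading order (NNLO). Working at the critical point of QCD, we derive two limits of the three-loop Balitsky-Fadin-Kuraev-Lipatov (BFKL) eigenvalue exactly, for any $N_F$: its asymptotics at large conformal weight and all its leading-twist poles. They fix the NNLO intercept up to a higher-twist remainder, which we estimate but do not compute. For $N_F=4$ the result is

$$\alpha_{I\!P}-1=12\ln2\,\frac{\alpha_S}{\pi}\Big[1-19.58\,\frac{\alpha_S}{\pi}+(590\pm20)\Big(\frac{\alpha_S}{\pi}\Big)^2\Big].$$

The plateau near $0.16$ found with BLM scale setting at the next-to-leading order does not survive this correction. Solving the trajectory equation without re-expansion gives instead $0.29\pm0.03$ at $\alpha_S=0.2$.

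## 1. Motivation

The growth of hard cross sections with energy is controlled by the top of the spectrum of the BFKL kernel [1]. In the leading order (LO) it gives $\alpha_{I\!P}-1=12\ln2\,\alpha_S/\pi$. The next-to-leading order (NLO) term [2] reverses the sign of this result at realistic couplings.

Brodsky, Fadin, Kim, Lipatov and Pivovarov [3] applied BLM scale setting [4] in the momentum subtraction (MOM) and $\Upsilon$ schemes. They obtained values $0.13$–$0.18$ that hardly depend on $Q^2$; see also the reanalysis [5]. Collinear resummation [6] gives larger values. Only the next order can show whether the BLM result is stable.

The three-loop eigenvalue is known in planar $\mathcal N=4$ super-Yang-Mills theory [7]. In QCD the information is partial:

- Marzani, Ball, Falgari and Forte [8] obtained the collinear singularities of the running-coupling kernel. Singularities alone leave the regular part free, including its constant term.
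- Brunello et al. [9] found the non-conformal part of the planar dipole kernel.
- Chen et al. [10] computed the $N_F^2$ term of the eigenvalue.

In this work we derive the three-loop QCD eigenvalue at large conformal weight, including its constant term. This result, Eqs. (9) and (10), appears to be new. We then obtain the collinear poles in the same conventions, Eq. (15), and combine the two limits to determine the NNLO intercept.

The two limits are exact consequences of the standard factorization properties stated below. The intercept is not exact: its quoted error is calibrated on known cases and is not a proven bound.

## 2. BFKL at the Critical Point

With a running coupling, the three-loop "eigenvalue" depends on how the kernel is separated from the impact factors. We avoid this by working in $d=4-2\epsilon$ dimensions at the zero of the $\beta$-function [11, 9, 10]:

$$\epsilon=-b\bar\alpha-b_1\bar\alpha^2-\dots,\qquad b=\frac{11}{12}-\frac f6,\qquad b_1=\frac{17}{24}-\frac{5f}{24}-\frac{cf}{8}. \tag{1}$$

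Here $\bar\alpha=N_C\alpha_S/\pi$ is the $\overline{\rm MS}$ coupling, and

$$f=\frac{N_F}{N_C},\qquad c=\frac{C_F}{N_C},\qquad \eta=f(1-2c)=\frac{N_F}{N_C^3},\qquad \kappa=\frac{67}{36}-\frac{5f}{18}.$$

At this point the theory is conformal. The Pomeron is a trajectory with spin $j=1+\omega$ and dimension $\Delta=d/2+2i\nu$, where

$$\omega=\bar\alpha\chi_0(\nu)+\bar\alpha^2\chi_1(\nu)+\bar\alpha^3\chi_2(\nu)+\dots$$

is even in $\nu$. As a function of $d$, its intercept does not depend on the scheme, gauge or scale. It differs from the four-dimensional eigenvalue only by terms proportional to the $\beta$-function, which the BLM procedure absorbs into the coupling.

At three loops, two-reggeon states begin to mix with four-reggeon states. The non-planar part of this mixing is a Pomeron loop, suppressed by $1/N_C^2$ and independent of the matter content. It first affects the twist-two anomalous dimension at four loops [12]. We omit it, so our results refer to the bare Pomeron.

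The known terms are [2, 10] $\chi_0=2\psi(1)-\psi(\tfrac12+i\nu)-\psi(\tfrac12-i\nu)$ and

$$\chi_1=\chi_1^{\mathcal N=4}+\kappa\chi_0+b\Big[\zeta_2-\frac{\pi^2}{2\cosh^2\pi\nu}\Big]-\frac{\pi^2\sinh\pi\nu}{8\nu\cosh^2\pi\nu}\Big[3+(1+\eta)\frac{11+12\nu^2}{16(1+\nu^2)}\Big], \tag{2}$$

$$\chi_1^{\mathcal N=4}=\frac{\chi_0''}{4}-\frac{\zeta_2}{2}\chi_0+\frac32\zeta_3+\frac{\pi^3}{4\cosh\pi\nu}-\varphi(\nu),$$

$$\varphi=2\,{\rm Re}\sum_{m\ge0}(-1)^m\,\frac{\psi(m+\frac32+i\nu)-\psi(1)}{(m+\frac12+i\nu)^2}.$$

The four-dimensional result used in [3] has $-b\chi_0^2/2$ in place of the term proportional to $b$. For $N_F=4$, its NLO coefficient $-19.99$ becomes $-19.58$ here.

The same trajectory contains the twist-two operators [13]. They have $\Delta=d-2+j-2\gamma$, where $\gamma$ is the larger eigenvalue of the singlet anomalous dimension matrix. We therefore introduce

$$u=\nu^2+\tfrac14(1+\omega-\epsilon)^2=\gamma\,(1+\omega-\epsilon-\gamma) \tag{3}$$

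and write the trajectory as

$$\omega=\bar\alpha\,\Omega_1(u)+\bar\alpha^2\Omega_2(u)+\bar\alpha^3\Omega_3(u)+\dots \tag{4}$$

This is the $\omega$-shift of [6], with $\epsilon$ included so that the symmetry $\Delta\to d-\Delta$ is exact. Expanding $u$ in $\bar\alpha$ gives

$$\Omega_1(\tfrac14+\nu^2)=\chi_0,\qquad \Omega_2(\tfrac14+\nu^2)=\chi_1-\tfrac12(\chi_0+b)\,\Omega_1'.$$

Let $\omega_L=\chi_{L-1}(0)$, $\sigma_1=\omega_1+b$ and $\sigma_2=\omega_2+b_1$. At $\nu=0$ we have

$$u=\tfrac14+\tfrac12\sigma_1\bar\alpha+(\tfrac12\sigma_2+\tfrac14\sigma_1^2)\bar\alpha^2+\dots$$

The third order of Eq. (4) is then

$$\omega_3=\Omega_3(\tfrac14)+\Sigma,\qquad \Sigma=\sigma_1\Big(\frac{\dot\chi_1}{2}-\frac{\dot\chi_0^2}{4}\Big)+\frac{\sigma_2\dot\chi_0}{2}+\sigma_1^2\Big(\frac{\dot\chi_0}{4}-\frac{\ddot\chi_0}{8}\Big), \tag{5}$$

where dots denote $d/d\nu^2$ at $\nu=0$. Here $\omega_1=4\ln2$, $\dot\chi_0=-14\zeta_3$ and $\ddot\chi_0=124\zeta_5$. The series for $\varphi$ gives $\varphi(0)=4.115$ and $\dot\varphi=-24.976$. Hence, for $N_C=3$,

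$$\omega_2=-17.4025-0.17264\,N_F,\qquad \dot\chi_1=324.06-0.3449\,N_F .$$

In the $\mathcal N=4$ theory these numbers are $-5.2549$ and $193.43$. Thus $\Sigma$ is known exactly, and it remains to find $\Omega_3$.

## 3. The NNLO Eigenvalue at Large Conformal Weight

The forward kernel is the sum of twice the gluon Regge trajectory, $2\tau(k)$, and the real emission kernel $K_r(k,k-q)$. At the critical point its eigenfunctions are $(k^2)^{-(1-\epsilon)/2+i\nu}$. For small $q$, the shift $k\to k-q$ multiplies them by $e^{-iq\cdot\rho}$, with $\rho=2\nu k/k^2$.

As $\nu\to\infty$, the integrable part of $K_r$ drops out by the Riemann-Lebesgue lemma. Only the singularity at $q=0$ contributes. It does so from the region $|q|\sim|k|/\nu$, where the corrections to the linear phase are $O(1/\nu)$.

This singularity is due to soft radiation, for which we use eikonal factorization. A soft parton at central rapidity sees only the total colour charge on either side of it. For one reggeized gluon, these charges are two opposite light-like adjoint Wilson lines.

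The Fourier transform of the singular kernel is therefore the coefficient $\gamma_Y(\rho)$ of the rapidity logarithm in the adjoint transverse-momentum soft function. This is the Collins-Soper kernel, whose purely virtual graphs are scaleless. We obtain

$$\omega=2\tau(k)+\gamma_Y(\rho)+o(1). \tag{6}$$

The poles in $\epsilon$ of the two terms cancel. We subtract them minimally and keep positive powers of $\epsilon$. The finite parts obey evolution equations driven by the adjoint cusp anomalous dimension [14],

$$A=\bar\alpha+\Gamma_2\bar\alpha^2+\Gamma_3\bar\alpha^3+\dots,\qquad \Gamma_2=\kappa-\frac{\zeta_2}{2},$$

$$\Gamma_3=\frac{245}{96}-\frac{67\zeta_2}{36}+\frac{11\zeta_3}{24}+\frac{11\zeta_4}{8}+cf\Big(\frac{\zeta_3}{2}-\frac{55}{96}\Big)+f\Big(\frac{5\zeta_2}{18}-\frac{7\zeta_3}{12}-\frac{209}{432}\Big)-\frac{f^2}{108}.$$

At the critical point the coupling is constant, and these equations integrate to

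$$2\tau\to 2\hat\tau+A\ln\frac{\mu^2}{k^2},\qquad \gamma_Y\to-F-A\ln\frac{\mu^2\rho^2e^{2\gamma_E}}{4}.$$

By the soft/rapidity correspondence of Vladimirov [15], the constant $F$ is the eikonal anomalous dimension of the gluon form factor. Since $k^2\rho^2=4\nu^2$,

$$\omega=-A\ln(\nu^2e^{2\gamma_E})+C+o(1),\qquad C=2\hat\tau-F . \tag{7}$$

Put $a=\alpha_S/4\pi$, $\hat\tau=N_C\sum a^L\tau_L$ and $F=N_C\sum a^LF_L$. The renormalized trajectory is [16]

$$\tau_1=-\zeta_2\epsilon-\tfrac{14}{3}\zeta_3\epsilon^2,$$

$$\begin{aligned}\tau_2={}&N_C\big(\tfrac{404}{27}-2\zeta_3\big)-\tfrac{56}{27}N_F\\&+\epsilon\Big[N_C\big(\tfrac{2428}{81}-\tfrac{67}{9}\zeta_2-66\zeta_3-3\zeta_4\big)-N_F\big(\tfrac{328}{81}-\tfrac{10}{9}\zeta_2-12\zeta_3\big)\Big],\end{aligned}$$

$$\begin{aligned}\tau_3={}&N_C^2\big(\tfrac{297029}{1458}-\tfrac{3196}{81}\zeta_2-\tfrac{6664}{27}\zeta_3-\tfrac{77}{3}\zeta_4+\tfrac{40}{3}\zeta_2\zeta_3+16\zeta_5\big)\\
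&+N_CN_F\big(-\tfrac{31313}{729}+\tfrac{412}{81}\zeta_2+\tfrac{556}{9}\zeta_3-\tfrac{10}{3}\zeta_4\big)\\
&+C_FN_F\big(-\tfrac{1711}{54}+\tfrac{152}{9}\zeta_3+8\zeta_4\big)+N_F^2\big(\tfrac{928}{729}-\tfrac{128}{27}\zeta_3\big).\end{aligned}$$

The eikonal coefficients are [14] $F_1=0$ and

$$F_2=N_C\big(\tfrac{808}{27}-\tfrac{22}{3}\zeta_2-28\zeta_3\big)-N_F\big(\tfrac{112}{27}-\tfrac43\zeta_2\big),$$

$$\begin{aligned}F_3={}&N_C^2\big(\tfrac{136781}{729}-\tfrac{12650}{81}\zeta_2-\tfrac{1316}{3}\zeta_3+176\zeta_4+\tfrac{176}{3}\zeta_2\zeta_3+192\zeta_5\big)\\
&+N_CN_F\big(-\tfrac{11842}{729}+\tfrac{2828}{81}\zeta_2+\tfrac{728}{27}\zeta_3-48\zeta_4\big)\\
&+C_FN_F\big(-\tfrac{1711}{27}+4\zeta_2+\tfrac{304}{9}\zeta_3+16\zeta_4\big)+N_F^2\big(-\tfrac{2080}{729}-\tfrac{40}{27}\zeta_2+\tfrac{112}{27}\zeta_3\big).\end{aligned}$$

We now insert $\epsilon=-\beta_0a-\beta_1a^2$. All rational terms cancel, and the coefficient of $N_Ca^3$ in $C$ is

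$$\begin{aligned}&N_C^2\big(\tfrac{4172}{27}\zeta_2+\tfrac{2732}{9}\zeta_3-\tfrac{616}{3}\zeta_4-32\zeta_2\zeta_3-160\zeta_5\big)\\&+N_CN_F\big(-\tfrac{1336}{27}\zeta_2-\tfrac{304}{9}\zeta_3+\tfrac{112}{3}\zeta_4\big)-8\zeta_2C_FN_F+N_F^2\big(\tfrac{80}{27}\zeta_2-\tfrac{16}{9}\zeta_3\big).\end{aligned} \tag{8}$$

Writing $C=\sum\bar\alpha^LC_L$, we have $C_1=0$, $C_2=\frac32\zeta_3+\zeta_2b$ and

$$C_3=\zeta_2(b_1+b\kappa)-\zeta_3b^2+3\zeta_3\kappa-\tfrac72\zeta_4b-\tfrac12\zeta_2\zeta_3-\tfrac52\zeta_5 . \tag{9}$$

These coefficients combine into

$$C=A\,[\psi(1-\epsilon)-\psi(1)]+A^2\big(\tfrac32\zeta_3+\tfrac94\zeta_4\epsilon\big)+A^3\big(\zeta_2\zeta_3-\tfrac52\zeta_5\big)+O(\bar\alpha^4). \tag{10}$$

Through three loops, the quarks thus enter only through $A$ and $\epsilon$.

Three results that were not used in the derivation confirm it:

1. $C_2$ reproduces the large-$\nu$ limit of Eq. (2).
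2. The $N_F^2$ term of Eq. (8) agrees with the direct calculation of [10].
3. For $b=b_1=\kappa=0$, $C_3$ is twice the large-$\nu$ constant of the three-loop octet eigenvalue of the planar $\mathcal N=4$ theory [17]. This is required, since the soft singlet kernel is twice the octet one.

Because $u-\nu^2$ grows only logarithmically, Eq. (7) implies

$$\Omega_L(u)=\Gamma_L\,\Omega_1(u)+C_L+o(1),\qquad u\to+\infty. \tag{11}$$

## 4. The NNLO Eigenvalue in the Collinear Limit

The $\overline{\rm MS}$ anomalous dimensions do not depend on $\epsilon$, so their four-dimensional values can be used in Eq. (3). With $x=\bar\alpha/\omega$, the moments $\int_0^1dz\,z^\omega P_{ij}(z)$ have the form [18]

$$\gamma_{gg}=G_0+\omega g_1+\omega^2g_2,\qquad \gamma_{gq}=c\,(G_0+\omega h),$$

$$\gamma_{qg}=\omega q_1+\omega^2q_2,\qquad \gamma_{qq}=c\,\omega\,(q_1-fx/3),$$

up to higher powers of $\omega$. Here $G_0=x+O(x^4)$.

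Iterating $\gamma=\gamma_{gg}+\gamma_{qg}\gamma_{gq}/(\gamma-\gamma_{qq})$ gives $\gamma=G_0+\omega G_1+\omega^2G_2$, with

$$G_1=g_1+cq_1=\sum A_mx^m,\qquad G_2=g_2+cq_2+cq_1\frac{h-g_1-cfx/3}{G_0}=\sum B_mx^m .$$

The splitting functions through three loops [18] yield

$$A_1=-\tfrac{11}{12}-\tfrac{\eta}{6},\qquad A_2=-\tfrac{10f+13\eta}{36},\qquad A_3=-\tfrac{395}{108}+\tfrac{11}{12}\zeta_2+\tfrac12\zeta_3-\eta\big(\tfrac{71}{108}-\tfrac16\zeta_2\big),$$

$$B_1=\tfrac{67}{36}-\zeta_2-\tfrac{11}{36}cf+\tfrac1{18}cf\eta,$$

$$B_2=\tfrac{1643}{216}-\tfrac{11}{6}\zeta_2-2\zeta_3+\tfrac{43}{54}f+cf\big(\tfrac c4-\tfrac{547}{216}+\tfrac13\zeta_2+\tfrac{13}{108}\eta\big),$$

$$\begin{aligned}B_3={}&\tfrac{73091}{2592}-\tfrac{389}{72}\zeta_2-\tfrac{143}{24}\zeta_3-\tfrac{29}{8}\zeta_4+f\big(\tfrac{301}{81}-\tfrac23\zeta_2-\tfrac{11}{12}\zeta_3\big)\\&+cf\big(-\tfrac{28853}{2592}+\tfrac{35}{18}\zeta_2+\tfrac83\zeta_3\big)+c^2f\big(\tfrac{11}{12}-\tfrac23\zeta_3\big)+\tfrac{59-130c}{648}f^2 .\end{aligned}$$

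Since $-\epsilon=\omega bx+\omega^2b_1x^2$, Eq. (3) becomes $u=U_0+\omega U_1+\omega^2U_2$, where

$$U_0=G_0(1-G_0),\qquad U_1=G_1(1-2G_0)+G_0(1+bx),$$

$$U_2=G_2(1-2G_0)+G_1(1+bx-G_1)+b_1x^2G_0 .$$

Equation (4) reads $1/x=\Omega_1+x\omega\,\Omega_2+x^2\omega^2\Omega_3$. Its first three orders in $\omega$ at fixed $x$ are

$$\Omega_1=\frac1x,\qquad \Omega_1'U_1+x\Omega_2=0,\qquad \Omega_1'U_2+\tfrac12\Omega_1''U_1^2+x\Omega_2'U_1+x^2\Omega_3=0, \tag{12}$$

with all $\Omega_L$ taken at $u=U_0(x)$. In terms of $V=U_1/U_0'$, the solution is

$$\Omega_2=\frac V{x^3},\qquad \Omega_3=\frac{U_2-\frac12V^2U_0''}{x^4U_0'}+\frac{2V^2}{x^5}-\frac{VV'}{x^4}. \tag{13}$$

To the required order $u=x(1-x)$, so that

$$x^{-1}=u^{-1}-1+\dots,\qquad x^{-2}=u^{-2}-2u^{-1}-1+\dots,\qquad x^{-3}=u^{-3}-3u^{-2}+O(1).$$

At two loops we find

$$\Omega_2=\frac{1+A_1}{u^2}+\frac{A_2-2A_1+b}{u}+(1+b-A_1-A_2+A_3)+O(u). \tag{14}$$

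All three coefficients agree with the expansion of Eq. (2).

At three loops, $\Omega_3=p_3/u^3+p_2/u^2+p_1/u+O(1)$, with

$$\begin{aligned}p_3&=B_1+1+3A_1+A_1^2,\\ p_2&=B_2-3B_1+A_2(2+A_1)+b(1+2A_1)-3A_1(1+A_1),\\ p_1&=B_3-2B_2+b_1+A_3+A_2(b-2A_1).\end{aligned} \tag{15}$$

The $N_F^2$ parts of $p_3$, $p_2$ and $p_1$ are

$$\tfrac1{36}f\eta,\qquad \tfrac{17}{216}f\eta,\qquad \tfrac1{27}f^2-\tfrac{17}{324}f\eta .$$

They coincide with the poles of the three-loop result of [10].

Equation (15) is the critical-point counterpart of the singularities found in [8]. It needs no running-coupling correction and no change of factorization scheme, and it can therefore be combined directly with Eq. (11).

## 5. The NNLO Intercept

Let $P_L(u)$ be the polar part of $\Omega_L$ at $u=0$. We decompose

$$\Omega_L=E_L+R_L,\qquad E_L(u)=P_L(u)+\Gamma_L\Big[\Omega_1(u)-\frac1u\Big]+C_L . \tag{16}$$

The function $E_L$ is known exactly. By Eqs. (11) and (15), the remainder $R_3$ is regular at $u=0$ and vanishes as $u\to+\infty$.

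In all known cases the only singularities of $R_L$ are the higher-twist poles at $u=-2,-6,\dots$. The point $u=\frac14$ is nine times farther from these than from the leading-twist pole.

For $N_C=3$,

$$\begin{aligned}p_3&=-0.69355-0.052469N_F+0.000343N_F^2,\\ p_2&=1.00340+0.028505N_F+0.000972N_F^2,\\ p_1&=3.01230-0.556418N_F+0.003467N_F^2,\\ \Gamma_3&=1.52982-0.238525N_F-0.001029N_F^2,\\ C_3&=2.61944-0.455409N_F+0.004752N_F^2,\end{aligned}$$

and therefore

$$E_3(\tfrac14)=-15.54-5.290\,N_F+0.0574\,N_F^2. \tag{17}$$

Table 1 shows the remainder in the cases where it can be computed. For the $\mathcal N=4$ theory we use $\omega_3=-2543.048/64$ [7], together with $b=b_1=\kappa=0$ and $\Gamma_3=\frac{11}{8}\zeta_4$. Its collinear data are [19]

$$(A_1,A_2,A_3)=(0,0,\tfrac12\zeta_3),\qquad (B_1,B_2,B_3)=(-\zeta_2,-2\zeta_3,-\tfrac{29}{8}\zeta_4).$$

The last row follows from [10]. The factor $(N_F/18)^2$ is the $N_F^2$ part of $b^2$.

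**Table 1.** The decomposition (16) at $u=1/4$ in known cases.

| Case | $\Omega_L$ | $E_L$ | $R_L$ |
|---|---|---|---|
| $\mathcal N=4$, $L=2$ | 18.07 | 18.81 | −0.74 |
| QCD, $N_F=0$, $L=2$ | 13.64 | 14.37 | −0.73 |
| QCD, $N_F=4$, $L=2$ | 11.08 | 11.68 | −0.60 |
| $\mathcal N=4$, $L=3$ | 0.09 | −0.25 | 0.34 |
| QCD, $L=3$, coefficient of $(N_F/18)^2$ | 17.9 | 18.6 | −0.7 |

The remainder is below unity in every case. The large-$\nu$ information is essential for this: the poles alone give $5.16$ instead of $0.09$ in the fourth row.

We now make our only approximation. The $\mathcal N=4$ theory has the same two-loop cusp anomalous dimension as QCD when its coupling is $\bar\alpha+\kappa\bar\alpha^2$. Its remainder at that coupling provides a central value, and we take

$$R_3(\tfrac14)=R_3^{\mathcal N=4}+2\kappa R_2^{\mathcal N=4}\pm6=0.34-1.48\,\kappa\pm6 . \tag{18}$$

The error assigned is eight times the largest remainder in Table 1. The resulting intercept coefficients are collected in Table 2.

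**Table 2.** Coefficients of the Pomeron intercept for $N_C=3$.

| $N_F$ | $\omega_2$ | $\Sigma$ | $E_3$ | $R_3$ (estimated) | $\omega_3$ |
|---|---|---|---|---|---|
| 0 | −17.40 | 201.0 | −15.5 | −2.4 | 183 ± 6 |
| 3 | −17.92 | 214.9 | −30.9 | −2.0 | 182 ± 6 |
| 4 | −18.09 | 219.4 | −35.8 | −1.9 | 182 ± 6 |
| 5 | −18.27 | 223.7 | −40.6 | −1.7 | 181 ± 6 |
| 33/2 | −20.25 | 265.8 | −87.2 | −0.2 | 178 ± 6 |

The NNLO coefficient is large, positive and almost independent of $N_F$. Writing $y=\alpha_S/\pi$, we have for $N_F=4$

$$\alpha_{I\!P}-1=12\ln2\;y\,\big[1+r_1y+r_2y^2\big],\qquad r_1=-19.58,\qquad r_2=590\pm20 . \tag{19}$$

## 6. Optimal Scale Setting and Resummation

After BLM scale setting, the NLO intercept is a parabola in the coupling with maximum $3\ln2/|r_1^{conf}|$. The Landau-gauge coefficient $-13.05$ of [3] gives $0.159$. The weak $Q^2$-dependence observed there reflects the fact that the coupling lies close to this maximum.

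At NNLO we use the single-scale procedure [20] and absorb all $N_F$-dependence into the scale. Reference [3] leaves the small Abelian term unabsorbed, so our NLO coefficient differs slightly from theirs.

The Landau-gauge MOM coupling is [21] $y_{MOM}=y\,(1+d_1y+d_2y^2)$, with

$$d_1=6.6231-0.8542N_F,\qquad d_2=60.029-12.630N_F+0.4805N_F^2 .$$

In this scheme

$$r_1^{MOM}=r_1-d_1=-14.44-1.001\beta_0,\qquad r_2^{MOM}=r_2-2r_1d_1+2d_1^2-d_2 .$$

The conformal coefficients can be read off at $N_F=33/2$, where $\beta_0=0$ and $\beta_1=-107$. Table 2 gives $r_1=-21.91$ and $r_2=579\pm20$ there, so that $r_2^{MOM}=381\pm20$.

The change of scale that removes $-1.001\beta_0$ at NLO also removes $-1.001\beta_1/4=26.8$ at NNLO. Hence

$$\omega_{BLM}^{MOM}=12\ln2\;y_*\big[1-14.44\,y_*+(354\pm20)\,y_*^2\big], \tag{20}$$

where $y_*$ is the MOM coupling at the BLM scale. These coefficients are the same for the critical and the four-dimensional eigenvalues, which differ only in the scale.

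At the NLO maximum, $y_*=0.0346$, the three terms of Eq. (20) are in the ratio $1:-0.50:0.42$. The new term nearly doubles the intercept.

Moreover, Eq. (20) has a stationary point only if its last coefficient is below $14.44^2/3=69.5$. This would require $R_3\simeq-88$, more than a hundred times any remainder in Table 1. We conclude that the plateau is an effect of truncating at NLO.

Table 2 also shows where the large correction comes from. It is dominated by $\Sigma$, that is, by re-expanding the argument of Eq. (4). We therefore solve Eq. (4) directly, with $u=(1+\omega-\epsilon)^2/4$.

Take $N_F=4$ and $\alpha_S=0.2$, so that $\bar\alpha=0.1910$ and $\epsilon=-0.1456$ by Eq. (1). We keep this $\epsilon$ at each order and hold $R_3$ at the value (18). The solutions lie at $u=0.436$, $0.525$ and $0.518$ in successive orders. For reference, at $u=0.52$ one has $\Omega_1=0.491$, $\Omega_2=5.90$ and $\Omega_3=-2.4\pm6$.

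**Table 3.** The critical intercept $\alpha_{I\!P}-1$ at $\alpha_S=0.2$, $N_F=4$. The error is that of Eq. (18) only.

| | LO | NLO | NNLO |
|---|---|---|---|
| Series (19) | 0.53 | −0.13 | 1.14 ± 0.04 |
| Solution of Eq. (4) | 0.18 | 0.30 | 0.29 ± 0.03 |

The solution of Eq. (4) is stable between NLO and NNLO within the error. It supports the collinear resummations [6] rather than the values $0.13$–$0.18$.

## 7. Summary

Several of our ingredients have precedents. The similarity between the gluon trajectory and the rapidity anomalous dimension was noted in [16, 22]; Eq. (6) identifies their combination with a limit of the Pomeron eigenvalue. The dependence on matter through the cusp coupling in Eq. (10) resembles that found for the angle-dependent cusp anomalous dimension [23].

The four-loop singlet splitting functions have recently been computed [24]. Through Eq. (13) they determine $R_3(0)$, once the Pomeron loop is subtracted. We have not carried out this step, which would be the most direct test of Eq. (18).

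We have obtained the three-loop QCD Pomeron eigenvalue exactly in two limits, at large conformal weight and at the leading-twist poles. Both agree with the available three-loop results. The full function remains unknown, but the two limits determine the NNLO intercept coefficient with an estimated accuracy of about 3%.

At this order, BLM scale setting no longer gives a nearly $Q^2$-independent intercept. The unexpanded trajectory equation gives a stable value close to $0.3$ at $\alpha_S=0.2$.
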